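# Sharp moment inequalities for closed curves and inner parallel curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietze, Kachmar and Lotoreichik proved that, among smooth simply connected planar domains of given perimeter, the disk maximizes the $p$-th moment of almost every inner parallel curve about its centroid when $p\le2$. We prove this in the optimal range $p\le 3$, for all domains bounded by a rectifiable Jordan curve. We also prove their conjecture on third moments of closed curves, in every dimension, and find the sharp constant for closed curves for every $p\geq 1$. Finally, we show that for $p=2$ a single centre works for all the parallel curves. This answers a question of Kachmar and Lotoreichik and removes the symmetry assumption from the isoperimetric inequality for the magnetic Robin Laplacian.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be the interior of a rectifiable Jordan curve of length $L=2\pi R$. Put
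$$d(x)=\operatorname{dist}(x,\mathbb R^2\setminus\Omega),\qquad r_\Omega=\max d\le R,\qquad S_t=\{d=t\}\quad(0<t<r_\Omega).$$
We write $|\cdot|$ for length and $c(t)$ for the centroid of the inner parallel curve $S_t$. We study the inequality
$$\int_{S_t}|x-c(t)|^p\,d\mathcal H^1\le 2\pi(R-t)^{p+1},\tag{1}$$
which is an equality for the disk.

### Previous results

Hurwitz [Hu] proved that the circle maximizes the second moment about the centroid among closed curves of given length. For smooth $\Omega$, Hartman [Ha] proved $|S_t|\le L-2\pi t$ for almost every $t$.

Dietze, Kachmar and Lotoreichik [DKL, Theorems 1.1–1.3] showed that $S_t$, which may be disconnected, is covered by one closed curve of length at most $L-2\pi t$. They deduced (1) for smooth $\Omega$, almost every $t$, and $0<p\le2$. For closed curves they showed that the circle is not a maximizer if $p>3$, and that it is a local maximizer under centrally symmetric perturbations if $p<3$. They conjectured that it is the global maximizer for $p\le3$ [DKL, Conjecture 1.4].

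To my knowledge, global maximality was not known for any $p>2$. The related papers [LS] and [CGR] concern stability and higher-dimensional analogues for $p=2$, and minimization of moments.

Kachmar and Lotoreichik [KL] proved a magnetic isoperimetric inequality for domains that satisfy (1) with $p=2$ and a centre *independent of $t$*. They asked whether every simply connected $C^2$ domain has this property [KL, Remark 4.5]. It was known for domains contained in a disk of radius $R$ [KL]. It was also known when $c(t)$ is constant, for example under central symmetry [DKL].

### New results

**Theorem A.** *For almost every $t\in(0,r_\Omega)$, inequality (1) holds for all $0<p\le3$, and it is strict unless $\Omega$ is a disk.*

The range is optimal. For $p>3$ and small $\varepsilon>0$, the smooth curve $r=1+\varepsilon\sin2\theta$ violates the inequality at $t=0$ [DKL, Section 5]. By continuity, the domain it bounds violates (1) for all small $t$.

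For a compact set $K\subset\mathbb R^2$ and $e_\theta=(\cos\theta,\sin\theta)$, put
$$h_K(\theta)=\max_{x\in K}x\cdot e_\theta,\qquad P(K)=\int_0^{2\pi}h_K\,d\theta,\qquad \operatorname{St}(K)=\frac1\pi\int_0^{2\pi}h_K(\theta)\,e_\theta\,d\theta .$$
Thus $P(K)$ is the perimeter, and $\operatorname{St}(K)$ the Steiner point, of the convex hull of $K$.

**Theorem B.** *For almost every $t\in(0,r_\Omega)$,*
$$\int_{S_t}|x-\operatorname{St}(\overline\Omega)|^2\,d\mathcal H^1\le2\pi(R-t)^3 .$$

Since the centroid minimizes the second moment, Theorem B also strengthens the main inequality of [DKL].

For the application, let $\mathbf A(x)=\frac12(-x_2,x_1)$ and
$$\lambda_1^{\beta,b}(\Omega)=\inf_{u\in H^1(\Omega),\ \|u\|_{L^2}=1}\Big(\int_\Omega|(\nabla-ib\mathbf A)u|^2+\beta\int_{\partial\Omega}|u|^2\Big).$$

**Corollary.** *Let $\Omega$ be any bounded simply connected $C^2$ domain of perimeter $2\pi R$, and let $\mathcal B$ be the disk of radius $R$. If $\beta<0$ and $0<b<\min\{R^{-2},4\sqrt{-\beta}\,R^{-3/2}\}$, then $\lambda_1^{\beta,b}(\Omega)\le\lambda_1^{\beta,b}(\mathcal B)$, with equality only for disks.*

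Indeed, [KL, Theorem 4.8 and Corollary 4.9] give exactly this conclusion whenever some fixed $x_0$ satisfies $\int_{\partial\{d>t\}}|x-x_0|^2\,d\mathcal H^1\le2\pi(R-t)^3$ for almost every $t\in(0,r_\Omega)$. Theorem B supplies $x_0$.

We now state the result for closed curves. For $p\ge1$ let $f(r)=(p+1)r-r^{p+1}$, $r\ge0$. This function is concave, with $f(0)=0$ and maximum $f(1)=p$. For $0\le J\le p$ write $\{f\ge J\}=[\alpha_J,\beta_J]$, and define
$$\Phi_p(J)=J+\frac2\pi\int_{\alpha_J}^{\beta_J}\sqrt{f(r)^2-J^2}\,\frac{dr}r,\qquad C_p=\Big(\frac p{\min_{[0,p]}\Phi_p}\Big)^p .$$
The function $\Phi_p$ is continuous and positive. We write $\langle\cdot\rangle$ for the mean over $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Theorem C.** *Let $n\ge2$, and let $\gamma:\mathbb T\to\mathbb R^n$ be $1$-Lipschitz with $\langle\gamma\rangle=0$.*

1. *For $0<p\le3$ we have $\langle|\gamma|^p\rangle\le1$, with equality only if $\gamma$ is a unit circle traversed at unit speed.*
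2. *For every $p\ge1$ we have $\langle|\gamma|^p\rangle\le C_p$. Equality is attained by a centrally symmetric planar curve of unit speed.*

After scaling, part 1 gives [DKL, Conjecture 1.4]. As in [DKL], arclength on a parametrized curve is counted with multiplicity.

Theorem A does not follow directly from Theorem C and the covering theorem of [DKL]. The covering curve can have a different centroid from $S_t$, and centroids do not minimize third moments. Sections 3 and 4 deal with this difficulty.

## 2. Closed curves: proof of Theorem C

We use two classical devices: Clairaut's integral for rotationally symmetric metrics, and Steiner's idea of cutting a curve into two halves of equal length.

**Lemma 1.** *We have $\Phi_3(3)=3$ and $\Phi_3(J)>3$ for $0\le J<3$. In particular $C_3=1$.*

*Proof.* Here $f(r)=4r-r^4$. For $0<y<3$ let $\alpha<\beta$ be the two positive solutions of $f=y$, and put $W(y)=\log(\beta/\alpha)$. From $f(\alpha)=f(\beta)=y$ we get
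$$(\alpha+\beta)(\alpha^2+\beta^2)=4,\qquad y=\alpha\beta(\alpha^2+\alpha\beta+\beta^2).$$
Put $Q=\alpha^2+\beta^2$. Then $\alpha^2+\alpha\beta+\beta^2=\frac12(Q+16/Q^2)$. By the AM–GM inequality,
$$y\cosh W(y)=\frac Q2(\alpha^2+\alpha\beta+\beta^2)=\frac14\Big(Q^2+\frac8Q+\frac8Q\Big)\ge3 .$$
Equality would force $Q=\alpha+\beta=2$, that is, $\alpha=\beta$. Hence $W(y)>\operatorname{arcosh}(3/y)$.

For $J<3$, Fubini's theorem and an integration by parts give
$$\int_{\alpha_J}^{\beta_J}\sqrt{f^2-J^2}\,\frac{dr}r=\int_J^3\frac{yW(y)\,dy}{\sqrt{y^2-J^2}}>\int_J^3\frac{y\operatorname{arcosh}(3/y)}{\sqrt{y^2-J^2}}\,dy=\int_J^3\frac{3\sqrt{y^2-J^2}}{y\sqrt{9-y^2}}\,dy .$$
Substituting $y^2=J^2\cos^2\varphi+9\sin^2\varphi$, the last integral becomes $3\int_0^{\pi/2}(1-J^2/y^2)\,d\varphi=\frac\pi2(3-J)$. ∎

**Lemma 2.** *Let $p\ge1$, and let $\gamma:[0,\pi]\to\mathbb R^n$ be $1$-Lipschitz with $\gamma(\pi)=-\gamma(0)$. Then $\frac1\pi\int_0^\pi|\gamma|^p\le C_p$. For $p=3$, equality holds only for a unit-speed great semicircle of the unit sphere.*

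*Proof.* Let $\alpha=\min|\gamma|$ and $\beta=\max|\gamma|$. We may assume $\beta>0$. If $\alpha=\beta$, put $k=\beta$. Otherwise define $k\in(\alpha,\beta)$ by
$$(p+1)k^p=\frac{\beta^{p+1}-\alpha^{p+1}}{\beta-\alpha}.$$
Then $f(\alpha/k)=f(\beta/k)=:J\in[0,p]$. The function $\varrho=|\gamma|/k$ has range $[\alpha_J,\beta_J]$. Since $\varrho(0)=\varrho(\pi)$, it takes almost every value in this range at least twice.

Suppose first that $\alpha>0$, and put $u=\gamma/|\gamma|$. This path joins antipodal points of the unit sphere, so $\int_0^\pi|u'|\ge\pi$. Also $1\ge|\gamma'|=k(\varrho'^2+\varrho^2|u'|^2)^{1/2}$. By Cauchy–Schwarz,
$$p+1-\varrho^p=\frac{f(\varrho)}\varrho\ge k\Big(J|u'|+\frac{\sqrt{f(\varrho)^2-J^2}}\varrho\,|\varrho'|\Big).$$
If $\alpha=0$, then $J=0$, and we use instead $p+1-\varrho^p\ge k(p+1-\varrho^p)|\varrho'|$.

In both cases, integration gives $\frac1\pi\int_0^\pi(p+1-\varrho^p)\ge k\Phi_p(J)$. Therefore
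$$\frac1\pi\int_0^\pi|\gamma|^p\le(p+1)k^p-k^{p+1}\Phi_p(J)\le\Big(\frac p{\Phi_p(J)}\Big)^p\le C_p .$$
The middle inequality is maximization over $k>0$, with equality only at $k=p/\Phi_p(J)$.

If $p=3$ and equality holds throughout, Lemma 1 gives $J=3$ and $k=1$. Then $\gamma$ is a path of length at most $\pi$ on the unit sphere joining antipodal points, so it is a great semicircle. ∎

*Proof of Theorem C.* Put
$$F(z)=\langle|\gamma-z|^p\rangle,\qquad m(s)=\tfrac12\big(\gamma(s)+\gamma(s+\pi)\big).$$
For each fixed $s$, Lemma 2 applies to $\gamma-m(s)$ on both $[s,s+\pi]$ and $[s+\pi,s+2\pi]$. Hence $F(m(s))\le C_p$. For $p\geq1$ the function $F$ is convex, and $\langle m\rangle=\langle\gamma\rangle=0$. Jensen's inequality gives
$$F(0)\le\langle F(m)\rangle\le C_p .$$

For $p=3$ the function $F$ is strictly convex, so equality forces $m\equiv0$. Lemma 2 then shows that $\gamma$ is a unit circle. The case $p<3$ of part 1 follows by Hölder's inequality.

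It remains to show that $C_p$ is attained. Let $J$ minimize $\Phi_p$. If $J=p$, then $C_p=1$, the value for the circle. If $J=0$, then $C_p=(\pi/2)^p/(p+1)$, the value for a doubly covered segment.

Suppose $0<J<p$. The zeros $\alpha_J,\beta_J$ of $f-J$ are simple, so we may differentiate $\Phi_p$. The equation $\Phi_p'(J)=0$ reads
$$\int_{\alpha_J}^{\beta_J}\frac{J\,dr}{r\sqrt{f^2-J^2}}=\frac\pi2 .$$
Consider the arc that starts at $(\alpha_J,0)$ and is given in polar coordinates by $d\varphi=J\,dr/(r\sqrt{f^2-J^2})$. It ends on the other coordinate axis. Its length element is $ds=f\,dr/\sqrt{f^2-J^2}$; call its length $a$. Then
$$(p+1)\int(1-r^p)\,ds=\int_{\alpha_J}^{\beta_J}\frac{ff'\,dr}{\sqrt{f^2-J^2}}=0,$$
so $r^p$ has mean $1$ on the arc. Consequently
$$pa=\int\frac fr\,ds=\int_{\alpha_J}^{\beta_J}\sqrt{f^2-J^2}\,\frac{dr}r+J\int d\varphi=\frac\pi2\Phi_p(J).$$
Reflecting in both axes gives a centrally symmetric closed curve of length $2\pi\Phi_p(J)/p$. After rescaling to length $2\pi$, it has $\langle|\gamma|^p\rangle=C_p$. ∎

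**Remark.** Applying Theorem C to $\frac12(\gamma(s+\pi)-\gamma(s))$ gives the sharp chord inequality $\langle|\gamma(\cdot+\pi)-\gamma|^p\rangle\le2^pC_p$. So in the mean-chord problem of [EHL], the critical exponent for chords that bisect the length is $3$. The value $5/2$ reported in [EFH] is incompatible with Theorem C. The value $3$ agrees with the second variation computed in [DKL].

## 3. Several closed curves

Let $S$ be a finite family of closed rectifiable curves. A *connector* for $S$ is a finite family $T$ of rectifiable paths such that the union of all the curves and paths is connected. We write $|S|$ and $|T|$ for the total lengths.

Finitely many closed curves with connected union can be concatenated into one closed curve with the same arclength measure. Running through each path of $T$ forwards and backwards therefore gives a closed curve $\Sigma(S,T)$ of length $|S|+2|T|$. Its arclength measure dominates that of $S$.

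**Proposition 3.** *Let $|S|=2\pi\ell>0$, let $c$ be the centroid of $S$, and suppose $S$ has a connector with $|T|\le\pi\delta$. Then*
$$V:=\frac1{2\pi}\int_S|x-c|^3\,ds\le0.01\,\ell^4+0.99\,(\ell+\delta)^4 .$$

*Proof.* **Step 1: reduction to two curves and one segment.** Choose a spanning tree of the intersection graph of the curves and paths, and one intersection point for each of its edges. Replace each path by the polygonal line through its chosen points, taken in order.

We obtain an abstract tree whose nodes are the closed curves and finitely many points. Its edges are segments, possibly of length zero, attached at specified points of the nodes. Write the edge vectors as $d_jv_j$, with $|v_j|=1$, $d_j\ge0$ and $\sum d_j\le\pi\delta$.

Now vary the numbers $d_j$, keeping the $v_j$ and one node fixed and translating the other nodes accordingly. Each point of each curve depends affinely on $(d_j)$, and so does the centroid. Hence $V$ is convex on the simplex $\{d_j\ge0,\ \sum d_j\le\pi\delta\}$, and it suffices to bound $V$ at the vertices.

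At a vertex, at most one edge has positive length. If there is no such edge, or if all the curves lie on one side of it in the tree, then the curves have connected union. In that case $V\le\ell^4$ by Theorem C.

Otherwise, concatenate the curves on each side of that edge. We get two closed curves $\Gamma_1,\Gamma_2$ of lengths $2\pi\ell q_1$ and $2\pi\ell q_2$, where $q_1+q_2=1$; we may assume $q_i>0$. They carry points $x_i\in\Gamma_i$ with $x_2-x_1=\pi\delta v$ and $|v|=1$.

Translate $\Gamma_2$ so that $x_2-x_1=\pi uv$, where $0\le u\le\delta$, and let $V(u)$ be the corresponding moment about the centroid. At $u=0$ the two curves meet, so $V(0)\le\ell^4$. It suffices to prove
$$V'(u)\le3.96\,(\ell+u)^3.\tag{2}$$

**Step 2: proof of (2).** Let $\mathbb E_i$ denote the mean over $\Gamma_i$. Put
$$c_i=\mathbb E_ix,\qquad\sigma_i^2=\mathbb E_i|x-c_i|^2,\qquad\Delta=|c_1-c_2|,\qquad Q=q_1^2+q_2^2 .$$
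The vector $y=x-c$ moves with velocity $-\pi q_2v$ on $\Gamma_1$ and $\pi q_1v$ on $\Gamma_2$. Since $V=\ell\sum q_i\mathbb E_i|y|^3$,
$$V'(u)=3\pi\ell q_1q_2\,v\cdot\big(\mathbb E_2(|y|y)-\mathbb E_1(|y|y)\big)\le3\pi\ell q_1q_2\big(Q\Delta^2+\sigma_1^2+\sigma_2^2\big).\tag{3}$$
Here we used $\mathbb E_1|y|^2+\mathbb E_2|y|^2=Q\Delta^2+\sigma_1^2+\sigma_2^2$.

Bounding $|x-x_i|$ by the distance along $\Gamma_i$ gives
$$|c_i-x_i|\le\frac\pi2\ell q_i,\qquad|c_i-x_i|^2+\sigma_i^2=\mathbb E_i|x-x_i|^2\le\frac{\pi^2}3(\ell q_i)^2 .$$
Also $\sigma_i\le\ell q_i$ by Theorem C with $p=2$. So the numbers
$$a_i=\frac{|c_i-x_i|}{\ell q_i},\qquad b_i=\max\Big\{\frac{\sigma_i^2}{(\ell q_i)^2},\frac{\pi^2}{12}\Big\}$$
satisfy
$$a_i\le\frac\pi2,\qquad a_i^2+b_i\le\frac{\pi^2}3,\qquad|b_1-b_2|\le1-\frac{\pi^2}{12}.$$

From $\Delta\le\pi u+\ell\sum q_ia_i$ we get
$$\Delta^2\le\pi^2(u^2+u\ell)+\ell^2\sum q_ia_i^2 .$$
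Moreover,
$$\ell^{-2}(\sigma_1^2+\sigma_2^2)\le\sum q_i^2b_i=Q\sum q_ib_i+q_1q_2(q_1-q_2)(b_1-b_2).$$
With $z=|q_1-q_2|$, these combine to give
$$Q\Delta^2+\sigma_1^2+\sigma_2^2\le\pi^2Q\Big(u^2+u\ell+\frac{\ell^2}3\Big)+\ell^2q_1q_2\,z\Big(1-\frac{\pi^2}{12}\Big).$$

Finally,
$$q_1q_2Q=\frac{1-z^4}8\le\frac18,\qquad(q_1q_2)^2z=\frac{z(1-z^2)^2}{16}\le\frac1{32},\qquad3\ell\Big(u^2+u\ell+\frac{\ell^2}3\Big)\le(\ell+u)^3 .$$
Inserting these bounds into (3) yields
$$V'(u)\le\Big[\frac{\pi^3}8+\frac{3\pi}{32}\Big(1-\frac{\pi^2}{12}\Big)\Big](\ell+u)^3 .$$
The bracket is less than $3.88+0.06$, which proves (2). ∎

## 4. A length inequality for inner parallel curves

The next proposition refines the length bounds of [Ha] and [DKL] in the polygonal case. Perimeter plus twice a connecting length also appears, in another context, in [DMNP].

**Proposition 4.** *Let $\Omega$ be a simple polygon with no two sides parallel. For all but finitely many $t\in(0,r_\Omega)$, the set $S_t$ is a finite disjoint union of rectifiable Jordan curves, and for every $\varepsilon>0$ it has a connector $T\subset\operatorname{conv}S_t$ with*
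$$|S_t|+2|T|-P(S_t)\le L-P(\overline\Omega)+\varepsilon.\tag{4}$$

The closed disks of radius $t$ centred on $S_t$ lie in $\overline\Omega$, so $h_{S_t}+t\le h_{\overline\Omega}$. Hence (4) implies
$$|S_t|+2|T|\le L-2\pi t+\varepsilon.\tag{5}$$

We use two standard facts.

*Crofton's formula.* For the suitably normalized invariant measure on lines, the lines meeting a compact connected set $K$ have measure $P(K)$. The lines meeting a finite union of arcs $Z$ have measure at most $2|Z|$.

*The medial axis* [Le, CCM]. Let $M$ be the closure of the set of points of $\Omega$ with at least two nearest boundary points. Then $M$ is a finite tree, and it meets $\partial\Omega$ only at the convex vertices, which are leaves. Each edge is a segment or a parabolic arc, on the bisector of two sites (sides or reflex vertices). Interior points of an edge have exactly two nearest boundary points. Pushing each point of $\Omega$ straight away from its nearest boundary point until it reaches $M$ is a deformation retraction, along which $d$ increases at unit rate.

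*Proof of Proposition 4.* **Step 1: the level sets.** At an interior point $z$ of an edge of $M$, let $2\omega_z\in(0,\pi]$ be the angle between the directions to the two nearest boundary points. The derivative of $d$ along the edge is $\pm\cos\omega_z$. Since no two sides are parallel, it vanishes at most once on each edge. Subdivide $M$ at these points.

Call $t\in(0,r_\Omega)$ *regular* if it is not the value of $d$ at a vertex of $M$. Let $E_t=\{d\ge t\}$.

For regular $t$, the set $S_t=\partial E_t$ consists of disjoint Jordan curves made of segments and circular arcs. They are $C^1$ except at the *corners* $z\in S_t\cap M$, which are convex with exterior angle $2\omega_z<\pi$. As $t$ increases, a corner moves along $M$ with velocity $-\nu_z\sec\omega_z$, where $\nu_z$ is its outward unit bisector.

The retraction shows that the components of $E_t$ are contractible and correspond to those of $M\cap E_t$. So $E_t$ is a union of $N$ disjoint closed Jordan domains, for some $N\ge1$.

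The smooth parts of $S_t$ change length at rate $-\int\kappa\,ds$, where $\kappa$ is the curvature. Each corner removes length at rate $2\tan\omega_z$. Since $\int\kappa\,ds+\sum2\omega_z=2\pi N$, we obtain the classical formula (cf. [Ha])
$$\frac d{dt}|S_t|=-2\pi N-2\sum_z(\tan\omega_z-\omega_z).\tag{6}$$

The function $|S_t|$ is continuous on all of $(0,r_\Omega)$ and tends to $L$ as $t\to0$. To see this, parametrize the inward normal rays by arclength $s$ on the sides and by angle $\varphi$ at the reflex vertices. Let $\tau$ be the distance along a ray to $M$. Then
$$|S_t|=\int\mathbf 1_{\{\tau>t\}}(ds+t\,d\varphi),$$
and each level set of $\tau$ is finite.

**Step 2: a monotone quantity.** Let $Y_t$ be the smallest connected subset of the tree $M$ containing $M\cap E_t$. Put
$$T_t=\overline{Y_t\setminus E_t},\qquad X_t=E_t\cup Y_t,\qquad\Lambda(t)=|S_t|+2|T_t|-P(X_t).$$
The sets $Y_t$ and $X_t$ are compact and connected, and they decrease with $t$. We show that $\Lambda$ is nonincreasing on each interval of regular values. On such an interval the combinatorial structure is constant.

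Let $A$ be the set of corners that lie in $T_t$. Then
$$\frac d{dt}|T_t|=\sum_{z\in A}\sec\omega_z.\tag{7}$$

Suppose $Y_t\setminus E_t$ has $k$ components. Together with the $N$ components of $M\cap E_t$, they form the vertices of an incidence tree whose edges are the points of $A$. Thus $\#A=N+k-1$. All leaves of $Y_t$ lie in $E_t$, so each of the $k$ components is incident to at least two points of $A$. Thus $\#A\ge2k$, and therefore
$$\#A\le2(N-1).\tag{8}$$

Fix $\theta$, and let $x\in X_t$ maximize $x\cdot e_\theta$. There are three cases.

- If $x\in T_t$, it stays in $X_{t'}$ for $t'$ slightly larger than $t$.
- If $x\in S_t\setminus M$, it stays in $X_{t'}$ when moved along the inward normal at unit speed.
- Otherwise $x$ is a corner $z\notin A$, which moves with velocity $-\nu_z\sec\omega_z$.

So the upper right Dini derivative of the continuous function $t\mapsto-h_{X_t}(\theta)$ is at most
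$$1+\sum_{z\notin A}\big(\nu_z\cdot e_\theta\,\sec\omega_z-1\big)_+ .$$
This bound is continuous in $(t,\theta)$. Integrating in $t$ and then in $\theta$ shows that $P(X_t)$ is locally Lipschitz on the interval, and that almost everywhere
$$-\frac d{dt}P(X_t)\le2\pi+2\sum_{z\notin A}(\tan\omega_z-\omega_z).\tag{9}$$

For $0<\omega<\pi/2$ we have $\sec\omega-\tan\omega=\tan(\frac\pi4-\frac\omega2)\le\frac\pi2-\omega$. Combining (6)–(9) gives
$$\Lambda'(t)\le-2\pi(N-1)+2\sum_{z\in A}(\sec\omega_z-\tan\omega_z+\omega_z)\le-2\pi(N-1)+\pi\,\#A\le0 .$$

**Step 3: nonregular values.** Let regular values $t_-<t_+$ tend to a nonregular value from either side, and put $D=Y_{t_-}\setminus Y_{t_+}$. We have $|T_t|=|Y_t|-|M\cap E_t|$, and $|M\cap E_t|$ is continuous in $t$. Hence
$$|T_{t_-}|-|T_{t_+}|=|D|+o(1).$$

By the retraction, each point of $E_{t_-}$ lies within distance $t_+-t_-$ of the compact connected set $E_{t_+}\cup Y_{t_-}=X_{t_+}\cup D$. Crofton's formula then gives
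$$P(X_{t_-})\le P(X_{t_+}\cup D)+o(1)\le P(X_{t_+})+2|D|+o(1).$$
Since $|S_t|$ is continuous, $\Lambda(t_+)\le\Lambda(t_-)+o(1)$. So $\Lambda$ has no upward jumps.

For small $t$ the set $M\cap E_t$ is connected and $T_t$ is empty. Thus $\Lambda(0+)=L-P(\overline\Omega)$. For regular $t$, the set $S_t\cup T_t$ is connected and has the same convex hull as $X_t$. We have proved that, for every regular $t$,
$$|S_t|+2|T_t|-P(S_t\cup T_t)\le L-P(\overline\Omega).\tag{10}$$

**Step 4: moving the connector into the convex hull.** Write $S=S_t$. Let $T$ be a finite union of segments, parabolic arcs and points such that $S\cup T$ is connected. Let $H\supset S$ be a closed half-plane.

Let $Z_j$ be the closures of the finitely many components of $T\setminus H$. Each of them meets $\partial H$. Put
$$I_j=\operatorname{conv}(Z_j\cap\partial H),\qquad T'=(T\cap H)\cup\bigcup_jI_j .$$
Then $S\cup T'$ is connected, and $T'\subset H\cap\operatorname{conv}T$.

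Every line meeting $I_j$ meets $Z_j$. A line that meets $S\cup T$ but not $S\cup T'$ meets some $Z_j$ but not $I_j$. By Crofton's formula,
$$P(S\cup T)-P(S\cup T')\le\sum_j\big(2|Z_j|-2|I_j|\big)\le2|T|-2|T'| .$$
So replacing $T$ by $T'$ does not increase $2|T|-P(S\cup T)$.

Starting from $T_t$, apply this operation successively to finitely many half-planes containing $S$, chosen so that their intersection $K$ is bounded and $P(K)\le P(S)+\varepsilon$. The resulting connector lies in $K$, so by (10) it satisfies (4). Finally, apply the nearest-point projection onto $\operatorname{conv}S$. This map fixes $S$, preserves connectedness and does not increase lengths. ∎

## 5. Proof of Theorem A

**Lemma 5.** *There are simple polygons $\Omega_k$, each with no two sides parallel, such that $\partial\Omega_k\to\partial\Omega$ uniformly as parametrized curves and $|\partial\Omega_k|\to L$. They can be chosen so that their inner parallel curves $S_t^k$ satisfy, for almost every $t>0$,*
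$$\int_{S_t^k}g\,d\mathcal H^1\to\int_{S_t}g\,d\mathcal H^1\qquad\text{for all continuous }g.$$

*Proof.* A Riemann map onto $\Omega$ extends to a homeomorphism of the closures, and its derivative lies in the Hardy space $H^1$ [Po, Theorems 2.6 and 6.8]. So the images of concentric circles are smooth Jordan curves that converge to $\partial\Omega$ uniformly and in length. Inscribe fine polygons in these curves and perturb the vertices slightly to obtain $\Omega_k$.

By comparing winding numbers, $\Omega_k$ and $\Omega$ agree outside shrinking neighbourhoods of $\partial\Omega$. Hence the distance functions $d_k$ converge uniformly to $d$, and the areas converge.

Since $|\nabla d|=1$ almost everywhere in $\Omega$, the coarea formulas for Lipschitz and for BV functions give
$$\int_0^\infty|S_t|\,dt=\operatorname{area}(\Omega)=\int_0^\infty\operatorname{Per}(\{d>t\})\,dt .$$
The perimeter measure of $\{d>t\}$ is at most $\mathcal H^1$ restricted to $S_t$. So the two measures agree for almost every $t$. The same holds for each $d_k$.

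For almost every $t$ we have $\{d_k>t\}\to\{d>t\}$ in $L^1$. Lower semicontinuity of perimeter gives $\liminf_k|S_t^k|\ge|S_t|$. By dominated convergence, $\int(|S_t|-|S_t^k|)_+\,dt\to0$. Since also $\int|S_t^k|\,dt\to\int|S_t|\,dt$, the functions $t\mapsto|S_t^k|$ converge in $L^1$.

Along a subsequence, therefore, $|S_t^k|\to|S_t|$ for almost every $t$. Convergence in $L^1$ together with convergence of perimeters implies weak convergence of the perimeter measures [AFP, Proposition 3.15]. ∎

*Proof of Theorem A.* Fix $t\in(0,r_\Omega)$ such that $0<|S_t|<\infty$, the convergence in Lemma 5 holds, and Proposition 4 applies to $\Omega_k$ for all large $k$. Almost every $t$ qualifies. Put $\rho=R-t$ and $\ell=|S_t|/2\pi$.

By (5), the curves $S_t^k$ have connectors $T_k$ with $|S_t^k|+2|T_k|\le2\pi\rho+o(1)$. In particular $\ell\le\rho$. The lengths, centroids and moments of $S_t^k$ converge to those of $S_t$. Proposition 3 therefore gives
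$$V:=\frac1{2\pi}\int_{S_t}|x-c(t)|^3\,d\mathcal H^1\le0.01\,\ell^4+0.99\,\rho^4\le\rho^4.\tag{11}$$
For $0<p\le3$, Hölder's inequality yields
$$\frac1{2\pi}\int_{S_t}|x-c(t)|^p\,d\mathcal H^1\le V^{p/3}\ell^{1-p/3}\le\rho^{p+1}.$$
This is (1).

Suppose equality holds for some $p\in(0,3]$. Then $V=\rho^4$, so $\ell=\rho$ by (11), and hence $|T_k|\to0$. Parametrize the closed curves $\Sigma(S_t^k,T_k)$ on $\mathbb T$ at constant speed. A subsequence converges uniformly to a $\rho$-Lipschitz curve $\gamma$, and
$$\int_{S_t}g\,d\mathcal H^1=\rho\int_{\mathbb T}g(\gamma(s))\,ds\qquad\text{for all continuous }g .$$

Thus $(\gamma-c(t))/\rho$ gives equality in Theorem C, and the closed set $S_t$ contains a circle of radius $\rho$. The domain $\Omega$ contains the open $t$-neighbourhood of this circle. Being simply connected, it also contains the inside of the circle. So $\Omega$ contains a disk of radius $\rho+t=R$, and by the isoperimetric inequality it is that disk. ∎

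## 6. Proof of Theorem B

We first show that Hurwitz's inequality remains true about the Steiner point.

**Lemma 6.** *Let $\gamma:\mathbb T\to\mathbb R^2$ be $1$-Lipschitz with $\langle\gamma\rangle=0$, and let $z=\operatorname{St}(\gamma(\mathbb T))$. Then*
$$\langle|\gamma|^2\rangle+|z|^2\le1\qquad\text{and}\qquad|z|\le\tfrac12 .$$

*Proof.* Fix $\theta$, put $x(s)=\gamma(s)\cdot e_\theta$, and let
$$\mu(\theta)=\tfrac12(\max x+\min x)=\tfrac12\big(h_{\gamma(\mathbb T)}(\theta)-h_{\gamma(\mathbb T)}(\theta+\pi)\big).$$
Then $z=\frac1\pi\int_0^{2\pi}\mu(\theta)e_\theta\,d\theta$. Bessel's inequality gives $\langle\mu^2\rangle\ge\frac12|z|^2$.

The function $\frac12(x(s)+x(s+\pi))$ is at least $\mu(\theta)$ at a maximum point of $x$, and at most $\mu(\theta)$ at a minimum point. So it equals $\mu(\theta)$ at some $s_0$.

On each of $[s_0,s_0+\pi]$ and $[s_0+\pi,s_0+2\pi]$, the function $x-\mu(\theta)$ has opposite values at the two ends. Applying Wirtinger's inequality to the two antiperiodic extensions gives
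$$\langle x^2\rangle+\mu(\theta)^2=\langle(x-\mu(\theta))^2\rangle\le\langle x'^2\rangle .$$
Averaging over $\theta$ yields $\frac12\langle|\gamma|^2\rangle+\frac12|z|^2\le\frac12$.

For the second claim, let $w=\max x-\min x\le\pi$, and let $s_1$ be a maximum point of $x$. Then $x(s)-\min x\ge(w-|s-s_1|)_+$ for $|s-s_1|\le\pi$. Taking means gives $-\min x\ge w^2/2\pi$. Hence
$$\mu(\theta)\le\frac w2-\frac{w^2}{2\pi}\le\frac\pi8 .$$
Since $\mu(\theta+\pi)=-\mu(\theta)$, we have $|\mu|\le\pi/8$. Therefore $|z|\le\frac18\int_0^{2\pi}|\cos\theta|\,d\theta=\frac12$. ∎

*Proof of Theorem B.* The Steiner point is continuous under Hausdorff convergence. By Lemma 5, it therefore suffices to treat a polygon $\Omega$ and a value $t$ as in Proposition 4.

Take $T$ as in that proposition and put $\Sigma=\Sigma(S_t,T)$. Define
$$a=\frac{|\Sigma|}{2\pi},\qquad\eta=\frac1{2\pi}\int_0^{2\pi}\big(h_{\overline\Omega}-t-h_{S_t}\big)\,d\theta .$$
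Inequality (4) says precisely that
$$a+\eta\le R-t+\frac\varepsilon{2\pi}.\tag{12}$$

The integrand defining $\eta$ is nonnegative, and $\Sigma$ has the same convex hull as $S_t$. Hence
$$|\operatorname{St}(\overline\Omega)-\operatorname{St}(\Sigma)|=\Big|\frac1\pi\int_0^{2\pi}\big(h_{\overline\Omega}-t-h_{S_t}\big)e_\theta\,d\theta\Big|\le2\eta .$$

Let $c$ be the centroid of $\Sigma$, let $\sigma^2$ be the mean of $|x-c|^2$ over $\Sigma$, and let $\xi=|c-\operatorname{St}(\Sigma)|$. After scaling, Lemma 6 gives $\sigma^2+\xi^2\le a^2$ and $\xi\le a/2$. Therefore
$$\begin{aligned}\frac1{2\pi}\int_{S_t}|x-\operatorname{St}(\overline\Omega)|^2\,d\mathcal H^1&\le a\big(\sigma^2+(\xi+2\eta)^2\big)\\&\le a\,(a^2+2a\eta+4\eta^2)\\&=(a+\eta)^3-\eta\,(a^2-a\eta+\eta^2)\\&\le(a+\eta)^3 .\end{aligned}$$
Now use (12) and let $\varepsilon\to0$. ∎
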